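# Ergodic components of partially hyperbolic diffeomorphisms without a leaf conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerlindl classified the accessibility classes and ergodic components of conservative partially hyperbolic diffeomorphisms that are leaf conjugate to an algebraic AB-prototype. We replace the leaf conjugacy by a condition on the non-open accessibility classes alone. The resulting theorem holds in every dimension and assumes neither dynamical coherence nor anything about the manifold. It applies to all systems with pinched strong bundles and to all four-dimensional systems with one-dimensional quasi-isometric center. The proof also gives ergodicity for derived-from-Anosov systems on tori of any dimension that are joined to a linear map through partially hyperbolic ones.

## 1. Introduction

Throughout, $M$ is a closed connected manifold and $f$ is a $C^2$ partially hyperbolic diffeomorphism of $M$. The splitting is $E^s\oplus E^c\oplus E^u$ with $\dim E^c=1$, and $f$ preserves a smooth volume $m$ of total mass one. An *su-leaf* is an accessibility class that is not open.

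### Previous results

Accessibility is open and dense among such maps and implies stable ergodicity [Di, HHU1, BW]. The problem is to describe the remaining maps.

Let $A,B$ be commuting automorphisms of a nilmanifold $N$, with $A$ hyperbolic. The *AB-prototype* is the map $f_{AB}(v,t)=(Av,t)$ of the mapping torus $M_B$. An *AB-system* preserves an orientation of $E^c$ and is leaf conjugate to some $f_{AB}$ by a map that conjugates it into the homotopy class of $f_{AB}$. An *infra-AB-system* has an iterate that lifts to an AB-system on a finite cover.

Hammerlindl [H17, §§2, 14] proved that all su-leaves of such a system are compact, and that either $f$ is ergodic or the ergodic components of an iterate are the accessibility classes. He asked whether every non-ergodic $f$ is an infra-AB-system [H17, Question 2.1].

In dimension three the picture is now complete.

- Hertz, Hertz and Ures conjectured that non-ergodicity forces a compact su-leaf. This follows from [HHU2, H17, HU], the theorem of Gan and Shi on derived-from-Anosov maps of $\mathbb T^3$ [GS], and the work of Fenley and Potrie [FP]. Feng had earlier treated quasi-isometric centers [Fe1].
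- Nassiri conjectured that transitivity implies ergodicity whenever $\dim E^c=1$. Feng [Fe2] proved this in class $C^{1+\alpha}$ in dimension three and for AB-systems, and describes the general case as widely open.

In higher dimensions, the classifications I know of assume a model for the dynamics in advance.

### New results

**Definition.** The map $f$ has *polynomial product structure* (PPS) if every su-leaf $L$ has the following property. There is a polynomial $q_L$ such that, for all $x,y$ in the universal cover $\tilde L$, the set $W^u(x)\cap W^s(y)$ is a single point $z$, and
$$d_u(x,z)+d_s(z,y)\le q_L\big(d_{\tilde L}(x,y)\big).$$

This is a leafwise version of a notion introduced for Anosov diffeomorphisms in [H14]. Conservative infra-AB-systems have PPS, since by [H17] their su-leaves are compact and carry algebraic stable and unstable foliations, up to homeomorphism.

**Theorem A.** *If $f$ has PPS, exactly one of the following holds.*

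1. *$f$ is accessible, hence stably ergodic.*
2. *The su-leaves form a minimal foliation of $M$. Then $f$ is Bernoulli with non-zero center exponent. For $g=f$ or $g=f^{-1}$, every center arc $J$ has length $|g^nJ|\to\infty$.*
3. *The su-leaves are compact and are the fibers of a map $M\to S^1$ that semiconjugates $f$ to an irrational rotation. Then $f$ is ergodic.*
4. *There are su-leaves, all are compact, and some iterate $f^n$ fixes every accessibility class. On each su-leaf, $f^n$ is conjugate to a hyperbolic affine map of an infranilmanifold. The ergodic components of $(f^n,m)$ are the conditional measures of $m$ on the accessibility classes.*

*In particular, a non-ergodic $f$ has a compact periodic su-leaf, and a transitive $f$ is ergodic.*

We next give criteria for PPS. A dynamically coherent $f$ has *forward bounded center* if the lengths $|f^nJ|$, for $n\ge0$ and unit arcs $J$ of the center foliation, are uniformly bounded. It has *quasi-isometric center* if this holds for all $n\in\mathbb Z$. Examples are skew products and discretized Anosov flows, including all small perturbations of time-one maps of Anosov flows [Ma].

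Choose $C$ and rates $\mu_\pm,\kappa_\pm>1$ such that, for all $n\ge0$ and all unit vectors $v\in E^u$, $w\in E^s$,
$$C^{-1}\mu_-^n\le\|Df^nv\|\le C\mu_+^n,\qquad C^{-1}\kappa_-^n\le\|Df^{-n}w\|\le C\kappa_+^n .$$

**Theorem B.** *Each of the following conditions implies PPS.*

(a) *The rates can be chosen so that* $\dfrac{\log\mu_-}{\log\mu_+}+\dfrac{\log\kappa_-}{\log\kappa_+}>1$.

(b) *$\dim E^u=1$ and $f$ has forward bounded center.*

Condition (a) is a pinching condition of Brin–Manning type [BM]. It is $C^1$-open and does not involve the center.

A dynamically coherent $f$ has *complete center* if stable and unstable holonomies of arcs of the center foliation are defined along all stable and unstable paths. Both quasi-isometric center and global product structure imply this (§7).

**Theorem C.** *If $f$ has PPS and complete center, then in cases 3 and 4 it is an infra-AB-system.*

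**Corollary.** *Suppose $f$ has quasi-isometric center and $E^s$ or $E^u$ is one-dimensional, which is automatic if $\dim M=4$. Then $f$ is accessible or is an infra-AB-system. If $\pi_1(M)$ is not virtually solvable, $f$ is stably ergodic.*

This answers Hammerlindl's question for this class and extends the conservative accessibility theorem of [Fe1] beyond dimension three.

**Theorem D.** *Suppose that $\pi_1(M)$ is nilpotent, $f_*$ has no eigenvalue of modulus one on $H_1(M;\mathbb R)$, and $f$ has complete center. Then case 1 or case 2 of Theorem A holds.*

*In particular, for any $d$, $f$ is ergodic if it is joined to a linear Anosov automorphism of $\mathbb T^d$ by a path of partially hyperbolic diffeomorphisms with fixed bundle dimensions.*

**What is not proved.** I do not remove PPS. By [H14] it is necessary for conclusion 4. Removing it would prove, through the products $g\times\mathrm{id}$, the open conjecture that every conservative Anosov diffeomorphism $g$ is topologically algebraic. Without complete center, I do not show that the open accessibility classes are interval bundles.

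## 2. Preliminaries

We use the following facts.

**(F1)** [HHU1, Proposition A.3] The su-leaves form a compact invariant lamination $\Gamma$ by complete $C^1$ hypersurfaces tangent to $E^s\oplus E^u$. It is empty exactly when $f$ is accessible.

**(F2)** [BW, Theorem 5.1] Suppose a measurable set agrees mod 0 with a union of stable leaves, and also with a union of unstable leaves. Then its Lebesgue density points form a union of accessibility classes. By Hopf's argument, this applies to every invariant set.

**(F3)** [H14, Theorem 1.1] An Anosov diffeomorphism of a closed manifold $L$ has the property in the definition of PPS if and only if it is conjugate to a hyperbolic affine map of an infranilmanifold. In that case $1$ is not an eigenvalue on $H^1(L;\mathbb R)$.

In proving Theorems A, C and D, we pass to the orientation cover of $E^c$ if necessary and freely replace $f$ by iterates or by its inverse. So **we assume that $E^c$ is oriented and that $f$ preserves the orientation**. The hypotheses are unaffected and the conclusions descend. We comment below on the two points where descent needs an argument.

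A *transversal* is an embedded arc transverse to $E^s\oplus E^u$. A *center arc* is an arc tangent to $E^c$. One exists through each point by Peano's theorem, and we never use uniqueness.

Plaques of $\Gamma$ are uniformly Lipschitz graphs, so the leaves and their covers have uniformly bounded geometry. A leaf has *polynomial growth* if its balls of radius $r$ about a point are covered by polynomially many unit balls. Constants $C,c>0$ may change from line to line.

**Lemma 2.1.** *If $f$ has PPS, every su-leaf and its universal cover have polynomial growth.*

*Proof.* Work in the universal covers of the leaves $f^jL$, with lifts of $f$. Applying $f^{\pm1}$ to a set, or taking its unit neighborhood $\mathcal N$, multiplies its covering number by at most a constant $C_0$.

Put $R=q_L(r)$. Then $B_r(x)\subset\bigcup_{z\in W^u_R(x)}W^s_R(z)$. Hence, for some $n=O(\log R)$,
$$B_r(x)\subset f^{-n}\,\mathcal N\big(f^{2n}W^u_1(f^{-n}x)\big).$$
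So $B_r(x)$ is covered by $C_0^{3n+1}$ unit balls. ∎

The next lemma is Plante's averaging argument [Pl], localized to one transversal.

**Lemma 2.2.** *Let $Z\subset\Gamma$ be a closed union of leaves of polynomial growth, and let $J$ be an open transversal meeting $Z$. Suppose a compact set $K\subset J$ meets every leaf of $Z$ that meets $J$. Then $J\cap Z$ carries a non-zero holonomy-invariant Radon measure.*

*Proof.* Let $K_1\subset J$ be a compact neighborhood of $K$. Let $B_r$ be the balls about a point of $J\cap Z$ in its leaf, and put $v(r)=\#(B_r\cap K_1)$. Since $v$ is polynomially bounded, there are $r_j\to\infty$ with $v(r_j+j)/v(r_j-j)\to1$.

Let $K'\subset J$ be compact. By compactness, every point of $K'\cap Z$ is within a uniform leafwise distance $a$ of $K_1$. Moving these points to $K_1$ is boundedly many-to-one. Therefore
$$\#\big(K'\cap(B_r\setminus B_{r'})\big)\le C\,\big(v(r+a)-v(r'-a)\big).$$

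The counting measures on $B_{r_j}\cap J$, divided by $v(r_j)$, are thus bounded on compact sets and give mass one to $K_1$. The same inequality shows that shells of fixed width around $\partial B_{r_j}$ have mass tending to zero on compact sets. So any weak limit is non-zero and holonomy invariant. ∎

## 3. Minimal sets that are not compact leaves

In §§3 and 4 we assume only the following, which covers both Theorem A and Theorem D.

> (∗) All su-leaves have polynomial growth. Moreover, either $f$ has PPS or $f_*$ has no eigenvalue of modulus one on $H_1(M;\mathbb R)$.

Let $Z$ be a minimal set of the lamination $\Gamma$ that is not a compact leaf. We will show that case 2 holds.

### 3.1 A transverse eigenmeasure

Let $J$ be an open transversal meeting $Z$. By minimality, each point of $Z$ is within bounded leafwise distance of $J$. The leaves of $Z$ are complete and non-compact, so for large $r$:
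$$\text{a ball of radius } r \text{ in a leaf of } Z \text{ contains at least } cr \text{ points of } J.\tag{1}$$

By Lemma 2.2, $Z$ carries a transverse invariant measure $\nu$ that is finite on compact transversals. Every such measure has full support in $Z$ by minimality, and has no atoms by (1).

Integrating $\nu$ gives a continuous function $P:\tilde M\to\mathbb R$. It is constant on lifted leaves of $Z$ and on components of $\tilde M\setminus\tilde Z$. Its increment along a positive transversal is the $\nu$-measure of that transversal. It satisfies
$$P(\gamma x)=P(x)+\tau(\gamma)$$
for a homomorphism $\tau:\pi_1(M)\to\mathbb R$.

There are only finitely many such minimal sets. Indeed, let $Z_1,\dots,Z_j$ be distinct, with homomorphisms $\tau_1,\dots,\tau_j$. Take three points of one leaf of $Z_i$ on a short transversal that misses the other sets. Join the outer two by a path in that leaf. On the resulting loop, $\tau_i\ne0$ and the other homomorphisms vanish. Hence $j\le b_1(M)$.

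After passing to an iterate, we may therefore assume $fZ=Z$. The transverse invariant measures on $Z$ form a convex cone with a weakly compact base. By the Schauder–Tychonoff theorem, we can choose $\nu$ and $\lambda>0$ such that
$$\nu(fJ)=\lambda\,\nu(J)$$
for all transversals $J$. Then $\tau\circ f_*=\lambda\tau$.

### 3.2 A linear model

The group $T=\tau(\pi_1M)$ is isomorphic to some $\mathbb Z^k$. Regard it as a lattice in $V=T\otimes_{\mathbb Z}\mathbb R$, and write $[\gamma]\in T$ for the image of $\gamma$. Let $\ell:V\to\mathbb R$ be the linear form with $\ell[\gamma]=\tau(\gamma)$. It is injective on $T$.

Multiplication by $\lambda$ defines an automorphism $A$ of $T$, and $\ell A=\lambda\ell$. The minimal polynomial of $\lambda$ annihilates $A$, so $A$ is diagonalizable over $\mathbb C$. Write $V=V^h\oplus V^0$, where $A$ is hyperbolic on $V^h$ and is an isometry of $V^0$ for a suitable norm.

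Choose a lift $\tilde f$ and a smooth map $\Psi:\tilde M\to V$ with $\Psi(\gamma x)=\Psi(x)+[\gamma]$. Then $e=\Psi\tilde f-A\Psi$ descends to $M$. Let $e^\pm$ be its expanding and contracting components. Following Franks [Fr], add to $\Psi$ the continuous function
$$\sum_{n\ge0}A^{-n-1}e^+\circ f^n-\sum_{n\ge1}A^{n-1}e^-\circ f^{-n}.$$
The components of the new $\Psi$ satisfy
$$\Psi^h\tilde f=A\Psi^h,\qquad |\Psi^0\tilde f^n-A^n\Psi^0|\le C|n|,$$
and $\Psi^0$ is Lipschitz.

Two points at stable or unstable distance $R$ come within distance one after $O(\log(2+R))$ forward or backward iterates. Their $\Psi^0$-values therefore differ by $O(\log(2+R))$. With PPS this gives, on each lifted su-leaf $\hat L\subset\tilde M$,
$$|\Psi^0(x)-\Psi^0(y)|\le C\log\big(2+d_{\hat L}(x,y)\big).\tag{2}$$
Under the other alternative in (∗) we have $V^0=0$, because $V$ is a quotient of $H_1(M;\mathbb R)$. So (2) holds in both cases.

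**Lemma 3.1.** *$\Psi^h$ is unbounded on every lifted leaf $\hat L$ of $Z$. In particular $\lambda\ne1$.*

*Proof.* Suppose it is bounded on $\hat L$. Fix $x\in\hat L$ and a lift $\tilde J$ of a short transversal meeting $Z$. By (1), there are at least $cr$ points $y_i=\gamma_iz_i\in\hat L$ within leafwise distance $r$ of $x$, with the $z_i\in\tilde J$ distinct.

We have $P(z_i)=P(x)-\tau(\gamma_i)$. Since $\nu$ has full support, $P$ is at most two-to-one on $\tilde J\cap\tilde Z$. So there are at least $cr/2$ distinct lattice points $[\gamma_i]$.

On the other hand, $[\gamma_i]=\Psi(y_i)-\Psi(z_i)=O(\log r)$ by (2). There are only $O((\log r)^k)$ such lattice points, a contradiction. ∎

Replacing $f$ by $f^{-1}$ if necessary, assume $\lambda>1$.

**Lemma 3.2.** *$Z=M$.*

*Proof.* Suppose $\Omega$ is a component of $M\setminus Z$. By recurrence it is periodic. Carry out the construction above for an iterate of $f$ and a lift that fixes a component $\hat\Omega$ of the preimage of $\Omega$.

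Since $P$ is constant on $\hat\Omega$, the stabilizer of $\hat\Omega$ lies in $\ker\tau$. Hence $\Psi^h$ descends to a continuous map $\Omega\to V^h$ intertwining $f$ and $A$. Recurrent points are dense in $\Omega$, and $0$ is the only recurrent point of $A|V^h$. So $\Psi^h$ vanishes on the closure of $\hat\Omega$.

This closure is saturated by stable and unstable leaves and meets $\tilde Z$. It therefore contains a lifted leaf of $Z$, contradicting Lemma 3.1. ∎

**Lemma 3.3.** *$A$ is hyperbolic.*

*Proof.* Take a smooth flow positively transverse to $E^s\oplus E^u$. Along its lifted orbits $P$ increases strictly, by a definite amount per unit time. Sliding along orbits thus retracts $\tilde M$ onto $\hat L=\{P=0\}$. This set is connected and meets each small foliation box in at most one plaque, so it is a single lifted leaf. On any slab $\{|P|\le C\}$, the retraction is uniformly continuous and moves points a bounded distance.

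Suppose $0\ne v\in V^0$. Then $\ell(v)=0$, because $\ell A=\lambda\ell$ and $\lambda>1$. Choose $w_j\in T$ with $w_j=jv+O(1)$. The differences $w_{j+1}-w_j$ lie in a finite set. So we can choose $\gamma_j$ with $[\gamma_j]=w_j$ and $\gamma_j^{-1}\gamma_{j+1}$ in a finite set.

For fixed $x$, consecutive points $\gamma_jx$ are joined by paths of bounded length, all lying in one slab. Their retractions $x_j\in\hat L$ satisfy
$$d_{\hat L}(x_0,x_j)=O(j),\qquad \Psi^0(x_j)=jv+O(1).$$
This contradicts (2). ∎

Consequently $\Psi$ descends to a non-constant continuous map
$$h:M\to V/T,\qquad hf=Ah.$$
Also, every center arc satisfies $\nu(f^nJ)=\lambda^n\nu(J)\to\infty$, so $|f^nJ|\to\infty$. Adding a constant to $P$, we may assume $P\tilde f=\lambda P$.

## 4. Ergodicity in the minimal case

We keep the setting of §3. Every accessibility class is dense, so (F2) gives:

> (†) If a set satisfies the hypothesis of (F2) and contains a non-empty open set mod 0, then it has full measure.

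As in dimension three [HU], the difficulty is to exclude a vanishing center Lyapunov exponent $\chi^c$. We do this by an entropy argument.

**Proposition 4.1.** *$\chi^c>0$ on a set of positive measure.*

*Proof.* Suppose $\chi^c\le0$ almost everywhere.

*Step 1: $P$ is flat almost everywhere.* We claim that for almost every $x\in\tilde M$ and every $K>0$,
$$|P(y)-P(x)|\le d(x,y)^K\quad\text{for all $y$ close enough to }x.\tag{3}$$

Fix $\varepsilon>0$. Choose $\delta$ so that $\log\|Df|E^c\|$ varies by less than $\varepsilon$ on $\delta$-balls. For typical $x$ we have $\|Df^j|E^c_x\|\le C_xe^{\varepsilon j}$ for all $j\ge0$.

Let $J$ be a center arc of length $e^{-3\varepsilon n}$ with midpoint $x$. For large $n$, induction on $j\le n$ gives
$$|f^jJ|\le C_xe^{2\varepsilon j}|J|\le\delta .$$
Hence $\nu(J)=\lambda^{-n}\nu(f^nJ)\le C\lambda^{-n}$. By transversality, the plaque of any $y$ with $d(x,y)\le ce^{-3\varepsilon n}$ meets $J$, so $|P(y)-P(x)|\le C\lambda^{-n}$. Since $\varepsilon$ is arbitrary, (3) follows.

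*Step 2: a lattice cocycle.* Fix a bounded Borel fundamental domain $D\subset\tilde M$, and write $\hat x\in D$ for the lift of $x\in M$. Define $c_n(x)=[\gamma]$, where $\tilde f^n\hat x=\gamma\,\widehat{f^nx}$. For some $b>0$,
$$c_{n+j}=A^jc_n+c_j\circ f^n,\qquad |c_n|\le e^{bn},$$
and
$$c_n(x)=A^n\Psi(\hat x)-\Psi(\widehat{f^nx}),\qquad \ell(c_n(x))=\lambda^nP(\hat x)-P(\widehat{f^nx}).\tag{4}$$

Call a subspace $W\subset V$ *rational* if it is spanned by lattice vectors. For a rational $A$-invariant $W$, let $H_n(W)$ be the Shannon entropy of the random variable $c_n \bmod W$ on $(M,m)$. This sequence is subadditive, so
$$\eta(W):=\lim_n \tfrac1nH_n(W)=\inf_n \tfrac1nH_n(W).$$
Clearly $\eta(V)=0$.

*Step 3: $\eta(\{0\})=0$.* Let $W\ne0$ be rational and invariant, and let $\varepsilon>0$. We will find a rational invariant $W'\subsetneq W$ with
$$\eta(W')\le\eta(W)+(2d+1)\varepsilon,\qquad d=\dim M.\tag{5}$$
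Applying this at most $k$ times, starting from $V$, and letting $\varepsilon\to0$ proves the step.

Put
$$S_n=\{w\in T\cap W:\ |w|\le2e^{bn},\ |\ell(w)|\le e^{-(k+1)bn}\}.$$
Let $W_n$ be the span of the vectors $A^iw$ with $w\in S_n$ and $0\le i<k$. It is rational, and it is invariant by the Cayley–Hamilton theorem.

We check that $W_n\ne W$ for large $n$. Fix $0\ne w_0\in T\cap W$. If $W_n=W$, express $w_0$ in a basis chosen among these vectors. By Cramer's rule, whose denominator is a non-zero integer, the coefficients are $O(e^{kbn})$. Thus $|\ell(w_0)|\le Ce^{-bn}$. Since $\ell(w_0)\ne0$, this fails for large $n$.

Set $K=(k+1)b+\log\lambda+1$. Let $G_n$ be the set of $x$ such that
$$|P(y)-P(\hat x)|\le e^{-Kn}\quad\text{whenever } d(y,\hat x)\le e^{-\varepsilon n}.$$
By (3), $m(G_n)\to1$. Partition $D$ into at most $Ce^{d\varepsilon n}$ cells of diameter at most $e^{-\varepsilon n}$.

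Suppose that $x,y\in G_n\cap f^{-n}G_n$ satisfy three conditions:

- $\hat x$ and $\hat y$ lie in the same cell;
- $\widehat{f^nx}$ and $\widehat{f^ny}$ lie in the same cell;
- $c_n(x)\equiv c_n(y) \bmod W$.

Then $c_n(x)-c_n(y)\in S_n\subset W_n$ by (4). So on $G_n\cap f^{-n}G_n$, the two cells and $c_n\bmod W$ determine $c_n\bmod W_n$. The complement has measure $o(1)$, and $c_n$ takes only $e^{O(n)}$ values. Therefore
$$H_n(W_n)\le H_n(W)+2d\varepsilon n+o(n).$$
Since $\eta(W_n)\le H_n(W_n)/n$, inequality (5) holds with $W'=W_n$ for large $n$.

*Step 4: $(A,h_*m)$ has zero entropy.* Fix $\delta>0$ and a finite partition of $D$ on whose cells $\Psi$ varies by at most $\delta$. Let $\xi_n$ be the partition of $M$ that records $c_n(x)$ and the cells of $\hat x$ and $\widehat{f^nx}$. By Step 3, $H(\xi_n)=o(n)$.

If $x,y$ lie in one atom of $\xi_n$, then $v=\Psi(\hat x)-\Psi(\hat y)$ satisfies $|v|\le\delta$ and $|A^nv|\le\delta$, by (4). Hyperbolicity gives $|A^jv|\le C\delta$ for $0\le j\le n$.

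Let $\alpha$ be a finite partition of $V/T$ with $h_*m$-null boundary. For each $j\le n$, the atom of $\xi_n$ predicts the cell of $\alpha$ containing $A^jh(x)$, unless that point is within $C\delta$ of $\partial\alpha$. The probability of this exception is independent of $j$ and tends to zero with $\delta$. By Fano's inequality, $A$ has zero entropy with respect to $\alpha$. Such partitions can be arbitrarily fine, which proves the step.

*Step 5: contradiction.* For every open $B\subset V/T$, the set $h^{-1}B$ now lies in the Pinsker $\sigma$-algebra of $f$. By [LY, Theorem B], such a set is saturated mod 0 by stable manifolds, and also by unstable manifolds. By (†), it has full measure whenever it is non-empty. Thus $h$ is constant, a contradiction. ∎

We finish with the argument of Burns, Dolgopyat and Pesin [BDP]. By Pesin's theory [Pe], the set $\{\chi^c>0\}$ contains an ergodic component $Y$ of positive measure. Almost every point of a typical Pesin unstable disc of $Y$ is forward generic for the normalized measure $m|_Y$.

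Such a disc has dimension $\dim E^u+1$ and is transverse to $E^s$. Saturating it by local strong stable leaves and using absolute continuity, we see that $Y$ contains an open set mod 0. By (†), $m(Y)=1$.

The same argument applies to every iterate. So all iterates are ergodic and all exponents are non-zero. Both properties descend to the original map, which is therefore Bernoulli [Pe]. We have proved:

**Proposition 4.2.** *Under (∗), if some minimal set of $\Gamma$ is not a compact leaf, then case 2 holds.*

## 5. Compact leaves and the proof of Theorem A

Assume that $f$ has PPS. Each compact leaf $L$ is co-oriented, so it has a dual class $[L]\in H^1(M;\mathbb Z)$.

**Lemma 5.1.** *If a compact leaf $L$ has a one-sided collar meeting no other compact leaf, then $L$ is periodic.*

*Proof.* Take a recurrent point $y\notin L$ in the collar, very close to $L$, and a short center arc $J$ from $L$ to $y$. The initial point of $f^nJ$ is its only point on a compact leaf.

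Choose $n>0$ with $f^ny$ close to $y$, and follow $f^nJ$ backward from $f^ny$. By transversality, it stays in the collar until it reaches $L$. So its initial point lies on $L$, and $f^nL=L$. ∎

The next proof combines an intersection argument of Haefliger [Hae] with a local version of the translation-number argument in [H17, §§6, 7].

**Proposition 5.2.** *No non-compact leaf accumulates on a compact leaf.*

*Proof.* Suppose a non-compact leaf $L'$ accumulates on a compact leaf $L$, say from the positive side. Let $J=[0,\varepsilon]$ be a short positive transversal starting on $L$, and put $\Lambda=J\cap\Gamma$. Then $L'\cap J$ accumulates at $0$.

*Step 1: $L$ is periodic.* Choose finitely many compact leaves whose classes span the classes of all compact leaves. Shorten $J$ so that $J\setminus\{0\}$ misses them.

A subarc of $J$ with endpoints on $L'$ can be closed up by a path in $L'$. The resulting loop has intersection number zero with the chosen leaves, hence with every compact leaf. All its crossings are positive, so the subarc meets no compact leaf.

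Thus a thin positive collar of $L$ meets no other compact leaf. Shorten $J$ to lie in it. By Lemma 5.1 we may assume $fL=L$.

*Step 2: an invariant measure.* Lift the collar to $\tilde L\times[0,1)$. Since $\tilde L$ is simply connected, the lifted lamination is a product near any compact subset of $\tilde L$, with plaques labelled by small $t\in\Lambda$.

Each $g\in\pi_1(L)$ acts on the labels by its holonomy $h_g$, an increasing germ of $(\Lambda,0)$. A lift $\tilde f$ acts by an increasing germ $\varphi$, and
$$\varphi h_g\varphi^{-1}=h_{f_*g}.\tag{6}$$

Fix a finite symmetric generating set of $\pi_1(L)$. For small $\varepsilon$, its holonomies have no common fixed point in $\Lambda\setminus\{0\}$, since such a point would lie on a compact leaf. So, taking extrema over the generators,
$$\min_g h_g(t)<t<\max_g h_g(t)\qquad(t\in\Lambda\setminus\{0\}).$$

By continuity, iterating the minimum drives any $t$ to $0$. Fix a small $a\in\Lambda\setminus\{0\}$. Iterating the maximum brings any positive $t<a$ into $[a,\max_gh_g(a)]$. Lemma 2.2 therefore gives an invariant Radon measure $\nu$ on $\Lambda\cap(0,\varepsilon)$. Its support accumulates at $0$.

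*Step 3: translation numbers.* Put $F(t)=-\nu[t,a)$. By invariance,
$$\tau(g)=F(h_gt)-F(t)$$
is independent of the small point $t\in\Lambda\setminus\{0\}$, and $\tau$ is a homomorphism.

If $\tau(g)>0$, then $h_gt>t$ for all small $t>0$, and the reverse inequality holds if $\tau(g)<0$. If $\tau(g)=0$, then $h_g$ fixes each small $t\in\operatorname{supp}\nu$. Otherwise the interval between $h_g^{-1}t$ and $h_gt$ would be a null neighborhood of $t$.

It follows that $\tau\ne0$, so $F(t)\to-\infty$ as $t\to0$. By (6), it also follows that $\tau(g)$ and $\tau(f_*g)$ always have the same sign. Hence $\tau\circ f_*=\lambda\tau$ for some $\lambda>0$. By (F3), $\lambda\neq1$, and we may assume $\lambda>1$.

Fix $g$ with $\tau(g)<0$ and a small $t_0\in\Lambda\setminus\{0\}$. For $t$ between $h_g^{n+1}t_0$ and $h_g^nt_0$, equation (6) gives
$$F(t)=n\tau(g)+O(1),\qquad F(\varphi t)=n\lambda\tau(g)+O(1).$$
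Thus $F\circ\varphi=\lambda F+O(1)$.

*Step 4: $L$ is attracting.* For $y\notin L$ in a thin collar, choose a lift over a fixed compact fundamental set in $\tilde L$. Let $t>0$ label the highest plaque at or below that lift, and put $Q(y)=F(t)$. Then $Q(y)\to-\infty$ exactly when $y\to L$.

Finitely many deck transformations suffice to bring the $\tilde f$-images of these lifts back over the fundamental set. So
$$Q\circ f=\lambda Q+O(1).$$
Since $\lambda>1$, every point of a sufficiently thin collar converges to $L$ under iteration. This contradicts Poincaré recurrence. ∎

### Proof of Theorem A

The four cases are mutually exclusive. Suppose cases 1 and 2 fail. By Proposition 4.2, the closure of every leaf contains a compact leaf. By Proposition 5.2, every leaf is then compact.

All holonomy is trivial, because a non-trivial increasing germ has an infinite orbit in a compact transversal. So the leaves near any leaf $L$ are graphs over $L$.

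**Suppose $\Gamma=M$.** The leaf space is a circle. On it, $f$ preserves the image of $m$, which has full support and no atoms. So the induced map is conjugate to a rotation.

If the rotation is rational, an iterate fixes every leaf. If it is irrational, (F2) shows that every invariant set is, mod 0, the preimage of a rotation-invariant set. So $f$ is ergodic and case 3 holds.

In the irrational case no cover or iterate was needed. An orientation-reversing deck involution or diffeomorphism would fix exactly two points of this circle, and these would give periodic leaves.

**Suppose $\Gamma\ne M$.** We show that again an iterate fixes every leaf. The class $[L]$ is locally constant on $\Gamma$, so it takes finitely many values. The leaves with a given class form an open and closed subset of $\Gamma$ that is not all of $M$. Among them there is therefore a leaf $L_0$ isolated in $\Gamma$ on one side. By Lemma 5.1 we may assume $fL_0=L_0$.

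Suppose $[L]=[L_0]$. Then there is a locally constant function $u_L:M\setminus(L\cup L_0)\to\mathbb Z$ that jumps by $+1$ across $L_0$ and by $-1$ across $L$. It is unique up to adding an integer. Put
$$v(L)=\int u_L\,dm\in\mathbb R/\mathbb Z .$$

Then $v(fL)=v(L)$. The values of $v$ on two nearby leaves differ by the volume between them, so $v$ is locally injective. By compactness its fibers have bounded cardinality. Hence an iterate of $f$ fixes every leaf. Each open accessibility class contains a one-sided collar of some leaf, so it is fixed too.

**The ergodic decomposition.** Suppose $f^n$ fixes every class. There are countably many open classes, and the su-leaves are locally parametrized by closed subsets of intervals. So the partition into classes is measurable.

Every measurable union of classes is $f^n$-invariant. By (F2), every $f^n$-invariant set is such a union mod 0. So this partition is the ergodic decomposition. Together with (F3), this gives case 4.

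**Transitivity implies ergodicity.** Only case 4 needs proof. If there are infinitely many su-leaves, two of them bound a closed slab of volume less than $1/n$. The union of its images is a proper closed invariant set with interior, so $f$ is not transitive (compare [Fe2]).

A transitive $f$ therefore has finitely many su-leaves and permutes the open classes cyclically. Since $f^n$ is ergodic on each open class, $f$ is ergodic. ∎

## 6. Proof of Theorem B

Given two foliations with local product structure, a *rectangle* is a continuous map $R$ of $[0,1]^2$ whose horizontals $R(\cdot,t)$ lie in leaves of the first foliation and whose verticals $R(r,\cdot)$ lie in leaves of the second. In an su-leaf, horizontals are unstable and verticals are stable.

Covering a rectangle by product charts gives three standard facts:

- one horizontal and one vertical determine the rectangle;
- if two paths span a rectangle, so do nearby paths, and the rectangle varies continuously;
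- the fourth corner is unchanged by small homotopies of the two paths with fixed endpoints.

**Lemma 6.1.** *Let $\Phi:X\to Y$ be a local homeomorphism of connected manifolds. Suppose each $y\in Y$ has a neighborhood $O$ and a continuous family of paths $\gamma_z$ from $y$ to $z\in O$. Suppose these paths and their reverses lift from every preimage of their initial points. Then $\Phi$ is a covering.*

*Proof.* Lifts are unique and depend continuously on $z$. So each point of $\Phi^{-1}(y)$ determines a continuous section over $O$. These sections are disjoint. Lifting the reversed paths shows that they exhaust $\Phi^{-1}(O)$. ∎

Call a stable or unstable path *admissible* if it is rectifiable and, when the leaf is one-dimensional, monotone. For a rectangle in an su-leaf, let $U-1$ and $S-1$ be the maximal leafwise diameters of its horizontals and of its verticals.

**Lemma 6.2.** *Suppose there are $p,q\ge0$ with $pq<1$ such that, for all rectangles in su-leaves,*
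$$U\le C(1+a)S^p\quad\text{if some horizontal is admissible of length }a,\tag{7}$$
$$S\le C(1+b)U^q\quad\text{if some vertical is admissible of length }b.\tag{8}$$
*Then $f$ has PPS.*

*Proof.* This adapts the method of Brin and Manning [BM] to non-compact leaves.

*Rectangles exist.* Let $\alpha$ and $\beta$ be admissible unstable and stable paths from $x\in L$. Suppose their rectangle is defined on $[0,1]\times[0,t_0)$. Since $pq<1$, inequalities (7) and (8) bound the diameters of its horizontals.

After applying a large power $f^{-n}$, the horizontals with $t$ near $t_0$ lie in one product chart around $f^{-n}\beta(t_0)$. So the rectangle extends to $t_0$ and beyond. Hence $\alpha$ and $\beta$ span a rectangle.

*Global product structure.* Strong leaves are simply connected, so the fourth corner depends only on the endpoints of $\alpha$ and $\beta$. This defines a local homeomorphism
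$$\Theta:W^u(x)\times W^s(x)\to L$$
that takes the coordinate foliations to $W^u$ and $W^s$. In particular, arbitrary continuous paths $\alpha,\beta$ from any point span a rectangle, namely $\Theta(\alpha(r),\beta(t))$.

Let $\gamma$ be an unstable path from $\Theta(y,z)$. Together with a stable path back to $y$ in $\Theta(\{y\}\times W^s(x))$, it spans a rectangle. Let $\gamma'$ be the side opposite to $\gamma$. By uniqueness of rectangles, $(\gamma',z)$ is a lift of $\gamma$. Stable paths lift in the same way. By Lemma 6.1, $\Theta$ is the universal covering.

*The polynomial bound.* Join $x,y\in\tilde L$ by a path with $j\le C(1+d(x,y))$ admissible legs, each of length at most one. Write this path as $(\alpha(t),\beta(t))$ in product coordinates, and consider the rectangle $(\alpha(r),\beta(t))$.

Apply (7) to the strip over each unstable leg and sum. Do the same with (8) for the stable legs. This gives $U\le CjS^p$ and $S\le CjU^q$. Since $pq<1$, both $U$ and $S$ are bounded by a polynomial in $j$. ∎

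### Proof of (a)

Fix $\delta>0$ so small that, in any rectangle of diameter at most $3\delta$ in $M$, all horizontals and verticals have leafwise diameter at most one.

Let $R$ have an admissible horizontal of length $a$. For some $n=\log S/\log\kappa_-+O(1)$, all verticals of $f^nR$ have diameter at most $\delta$. Cut the image of the admissible horizontal into at most $C(1+a)\mu_+^n$ pieces of length at most $\delta$. This cuts every horizontal of $f^nR$ into that many pieces of diameter at most one.

Pulling back gives $U\le C(1+a)(\mu_+/\mu_-)^n$. By symmetry, (7) and (8) hold for every $f$ with
$$p=\frac{\log(\mu_+/\mu_-)}{\log\kappa_-},\qquad q=\frac{\log(\kappa_+/\kappa_-)}{\log\mu_-}.\tag{9}$$
The inequality $pq<1$ is exactly condition (a). ∎

### Proof of (b)

By (9), it suffices to prove (7) with $p=0$. We compare the growth of unstable arcs, in the spirit of Margulis measures and of [Hi].

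Let $I'$ be the image of an unstable arc $I$ under holonomy along local center-stable plaques. Then
$$|f^nI'|\le C(|f^nI|+1)\qquad(n\ge0).\tag{10}$$
Indeed, corresponding points are joined by a short center arc and a short stable arc, both varying continuously. All forward images of these paths have uniformly bounded length. Center-stable holonomies along paths of bounded length are uniformly equicontinuous, which gives (10).

Let $M_n$ be the maximum of $|f^nI|$ over unit unstable arcs. We claim that
$$|f^nI|\ge cM_n\quad\text{for all unit unstable arcs } I \text{ and all } n\ge0.\tag{11}$$

If not, there are $n_j\to\infty$ and unit arcs $I_j$ with $|f^{n_j}I_j|=o(M_{n_j})$. Call an open unstable arc $I$ *slow* if $|f^{n_j}I|=o(M_{n_j})$, and let $O$ be the union of the slow arcs.

The set $O$ is invariant. By (10), it is open and saturated by center-stable leaves. Applying (10) near a limit of the $I_j$ shows that $O\neq\emptyset$.

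Also $O\ne M$. Otherwise, cover a limit of arcs realizing $M_{n_j}$ by finitely many slow arcs. Then (10) gives $M_{n_j}=o(M_{n_j})$ along a subsequence, which is absurd.

So $X=M\setminus O$ is a non-empty proper compact invariant union of center-stable leaves. The local unstable leaves through $X$ cover a neighborhood of $X$, and points of this neighborhood approach $X$ in backward time. Backward recurrent points are dense, so $X$ is open. This contradicts connectedness and proves (11).

Now let an admissible horizontal of a rectangle have image $I$, with $|I|=a$. Let $I'$ be the image of another horizontal. For large $n$, the cutting argument in (a) gives $|f^nI'|\le|f^nI|/\delta+1$. By (11),
$$c\,\lfloor|I'|\rfloor\, M_n\le(a+1)M_n/\delta+1 .$$
Thus $|I'|\le C(1+a)$, which is (7) with $p=0$. ∎

## 7. Complete centers

Completeness means that an arc of the center foliation and a stable or unstable path from its endpoint always span a rectangle.

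*Quasi-isometric centers are complete* (see [Ma]). Iterate until the strong path is very short. The center arc keeps a bounded length, so the rectangle exists, and we pull it back.

*Global product structure implies completeness.* Suppose that in $\tilde M$ each stable leaf meets each center-unstable leaf exactly once, and symmetrically. For a center arc $c$ and a stable path $\sigma$, the required rectangle is
$$R(r,t)=W^s(c(t))\cap W^{cu}(\sigma(r)).$$

Let $\phi$ be the unit speed flow along the oriented center foliation.

**Lemma 7.1.** *If $f$ has complete center and $L$ is an su-leaf, then $(x,t)\mapsto\phi_t(x)$ defines a universal covering $\tilde L\times\mathbb R\to M$. If $L$ is compact, it is a global cross-section of $\phi$.*

*Proof.* The map is a local homeomorphism by transversality, and center paths lift. A stable or unstable path from $\phi_t(x)$ spans a rectangle with the center arc back to $x$. The opposite side lies in $L$, so this path lifts too. Nearby points of $M$ are joined by continuously varying paths with one center, one stable and one unstable leg. So Lemma 6.1 applies.

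By compactness, $M=\phi_{(-n,n)}(L)$ for some $n$. This gives the last assertion. ∎

### Proof of Theorem C

Fix an su-leaf $L$. We first reparametrize $\phi$ so that its return time to $L$ is one, and write an iterate of $f$ as
$$x\mapsto\phi_{\rho(x)}(F(x)),\qquad F(\phi_tv)=\phi_t(A_0v)\quad(v\in L).\tag{12}$$
Here $\rho$ is continuous and $A_0$ is a homeomorphism of $L$ commuting with $B_0=\phi_1|_L$. We also show that $A_0$ lifts, on a finite characteristic cover $N$ of $L$, to a map conjugate to a hyperbolic affine map of a nilmanifold.

*In case 4*, take $A_0=f^n|_L$. The map $f^n$ sends first return arcs to first return arcs, which gives (12). The statement about $N$ follows from (F3).

*In case 3*, parametrize $\phi$ by the map $M\to S^1$. Then $\phi$ commutes with $f$ and permutes the su-leaves. It preserves each center-stable and center-unstable leaf, so it preserves the foliations $W^s$ and $W^u$.

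Choose $j$ large and $\varepsilon$ small with $\phi_\varepsilon f^{2j}L=L$. We may require that $f^j$ halves stable distances, that $f^{-j}$ halves unstable distances, and that $\phi_{\pm\varepsilon}$ maps strong discs of radius one into strong discs of radius two. Put $A_0=\phi_\varepsilon f^{2j}|_L$. Then (12) holds with $\rho=-\varepsilon$.

Since $A_0^n=f^{jn}(f^j\phi_\varepsilon)^n$, the map $A_0^n$ shrinks unit stable discs to radius at most $2^{-n}$. Likewise $A_0^{-n}$ shrinks unit unstable discs. With local product structure, this makes $A_0$ expansive with the shadowing property [AH].

By PPS and Lemma 2.1, $\tilde L$ is contractible and has polynomial growth. By Gromov's theorem, $L$ has a finite characteristic cover $N$ with nilpotent fundamental group. Two known theorems now give the claim.

- A closed aspherical manifold with nilpotent fundamental group is homeomorphic to a nilmanifold ([FH], with [FQ, §11.5] in dimension four and geometrization in dimension three).
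- An expansive homeomorphism of a nilmanifold with the shadowing property is conjugate to a hyperbolic automorphism [Su, Do].

*In both cases*, let $A,B$ be lifts of $A_0,B_0$ to $N$. The maps $A^iBA^{-i}$ are all lifts of $B_0$, so some power of $A$ commutes with $B$. Replace $A$ by this power. It has a finite non-empty set of fixed points, so after replacing $B$ by a power, $A$ and $B$ have a common fixed point.

A homeomorphism commuting with a hyperbolic affine map is affine [H17, §14]. Taking the common fixed point as origin, $A$ and $B$ are commuting automorphisms.

The mapping torus $M_B$ finitely covers $M$. By (12), an iterate of $f$ lifts to $f_{AB}$ followed by a continuous slide along the center leaves. This lift is leaf conjugate to $f_{AB}$ by the identity and is homotopic to it. So it is an AB-system. ∎

### Proof of the Corollary

Theorem B(b), applied to $f$ or $f^{-1}$, gives PPS. A quasi-isometric center is complete and rules out case 2. So Theorems A and C give the dichotomy. Finally, $\pi_1(M_B)$ is solvable. ∎

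### Proof of Theorem D

The hypotheses pass to finite covers, since a finite-index subgroup of a finitely generated nilpotent group has the same first real homology. Suppose $f$ is not accessible.

By Lemma 7.1, each lifted su-leaf meets each lifted center leaf exactly once. So it meets each small lifted foliation box in at most one plaque. Since $\pi_1(M)$ has polynomial growth, so do the su-leaves. Thus (∗) holds.

Suppose some leaf $L$ is compact. Then $L$ and $fL$ are connected global cross-sections, and $[L]\ne0$. If $fL\neq L$, flow forward from $L$ to the first point of $L\cup fL$. By continuity and connectedness this point always lies on the same leaf, which must be $fL$. The same holds for the backward flow from $fL$. So the flow isotopes $L$ to $fL$.

In either case $f^*[L]=[L]$, contrary to the hypothesis on $f_*$. Hence no leaf is compact, and Proposition 4.2 gives case 2.

For the last assertion, Fisher, Potrie and Sambarino [FPS, §§4–6] prove that such maps of $\mathbb T^d$ are dynamically coherent, with global product structure between $W^{cs}$ and $W^u$ and between $W^{cu}$ and $W^s$. So their centers are complete. ∎

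## References

- [AH] N. Aoki, K. Hiraide, *Topological Theory of Dynamical Systems*, North-Holland, 1994.
- [BM] M. Brin, A. Manning, Anosov diffeomorphisms with pinched spectrum, Lecture Notes in Math. 898 (1981).
- [BDP] K. Burns, D. Dolgopyat, Ya. Pesin, Partial hyperbolicity, Lyapunov exponents and stable ergodicity, *J. Stat. Phys.* 108 (2002).
- [BW] K. Burns, A. Wilkinson, On the ergodicity of partially hyperbolic systems, *Ann. of Math.* 171 (2010).
- [Di] Ph. Didier, Stability of accessibility, *Ergodic Theory Dynam. Systems* 23 (2003).
- [Do] M. Doucette, Smooth models for certain fibered partially hyperbolic systems, *Ergodic Theory Dynam. Systems* 44 (2024).
- [FH] F. T. Farrell, W. C. Hsiang, Topological characterization of flat and almost flat Riemannian manifolds $M^n$ ($n\ne3,4$), *Amer. J. Math.* 105 (1983).
- [Fe1] Z. Feng, Partially hyperbolic dynamics with quasi-isometric center, arXiv:2411.11836.
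- [Fe2] Z. Feng, Transitive partially hyperbolic diffeomorphisms in dimension three, arXiv:2512.24151.
- [FP] S. Fenley, R. Potrie, Partially hyperbolic diffeomorphisms, ergodicity, and transverse foliations in dimension 3, arXiv:2510.15176.
- [FPS] T. Fisher, R. Potrie, M. Sambarino, Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov, *Math. Z.* 278 (2014); arXiv:1305.1915.
- [Fr] J. Franks, Anosov diffeomorphisms, *Proc. Sympos. Pure Math.* 14 (1970).
- [FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton, 1990.
- [GS] S. Gan, Y. Shi, Rigidity of center Lyapunov exponents and su-integrability, *Comment. Math. Helv.* 95 (2020).
- [Hae] A. Haefliger, Variétés feuilletées, *Ann. Scuola Norm. Sup. Pisa* 16 (1962).
- [H14] A. Hammerlindl, Polynomial global product structure, *Proc. Amer. Math. Soc.* 142 (2014); arXiv:1203.5319.
- [H17] A. Hammerlindl, Ergodic components of partially hyperbolic systems, *Comment. Math. Helv.* 92 (2017); arXiv:1409.8002, with erratum.
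- [HU] A. Hammerlindl, R. Ures, Ergodicity and partial hyperbolicity on the 3-torus, *Commun. Contemp. Math.* 16 (2014).
- [HHU1] F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle, *Invent. Math.* 172 (2008).
- [HHU2] F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, Partial hyperbolicity and ergodicity in dimension three, *J. Mod. Dyn.* 2 (2008).
- [Hi] K. Hiraide, A simple proof of the Franks–Newhouse theorem on codimension-one Anosov diffeomorphisms, *Ergodic Theory Dynam. Systems* 21 (2001).
- [LY] F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms, Part I, *Ann. of Math.* 122 (1985).
- [Ma] S. Martinchich, Global stability of discretized Anosov flows, *J. Mod. Dyn.* 19 (2023).
- [Pe] Ya. Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, *Russian Math. Surveys* 32 (1977).
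- [Pl] J. Plante, Foliations with measure preserving holonomy, *Ann. of Math.* 102 (1975).
- [Su] N. Sumi, Topological Anosov maps of infra-nil-manifolds, *J. Math. Soc. Japan* 48 (1996).
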